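\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Lb}{\underline{L}}
\newcommand{\nablas}{\slashed{\nabla}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Odd perturbations of Schwarzschild in the harmonic gauge]
{Decay of odd perturbations of the Schwarzschild spacetime in the harmonic gauge: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hung's theorem that odd solutions of linearized gravity on the Schwarzschild background, in the harmonic gauge, converge to a linearized Kerr solution. Two combinations of the unknowns satisfy scalar wave equations without source, and one integration by parts on each time slice bounds the whole solution in terms of them. The argument also removes the loss of $\delta$ in the decay rate.
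\end{abstract}
\maketitle

\section{Introduction}
The stability theory of the vacuum Einstein equation $Ric(g)=0$, from the work of Christodoulou and Klainerman \cite{CK} on the Minkowski spacetime to the recent work on subextremal Kerr spacetimes \cite{Hintz,Szeftel}, depends on decay estimates for the linear equation
\begin{equation}\label{LVEE}
\delta Ric\big|_g(h)=0.
\end{equation}
Every deformation tensor solves \eqref{LVEE}, so such estimates require a choice of gauge. We take $g$ to be a Schwarzschild metric and impose the harmonic gauge
\begin{equation}\label{HG}
\nabla^i\Big(h_{ij}-\frac12(\operatorname{tr}_gh)g_{ij}\Big)=0,
\end{equation}
in which \eqref{LVEE} is equivalent to the Lichnerowicz d'Alembertian equation
\begin{equation}\label{Lich}
\Box h_{ij}+2R_{ikjl}h^{kl}=0.
\end{equation}

Regge and Wheeler \cite{RW} split the solutions of \eqref{LVEE} into odd and even parts and found a scalar wave equation for the odd part. Gauge-invariant versions of their equations are given in \cite{GS,ST,MP}. Quantitative linear stability was proved by Dafermos, Holzegel and Rodnianski \cite{DHR} in a double null gauge. See Hung, Keller and Wang \cite{HKW} and Johnson \cite{Johnson1} for other gauges. In the gauge \eqref{HG}, Hung proved decay for the odd part in \cite{Hung} and went on to the even part in \cite{Hung2}. H\"afner, Hintz and Vasy \cite{HHV} treated slowly rotating Kerr spacetimes in this gauge by microlocal methods, in different norms.

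The algebraic structure of \eqref{HG} and \eqref{Lich} has been studied separately. Berndtson \cite{Berndtson} expressed the odd solutions of fixed frequency by Regge--Wheeler functions of spin one and spin two, and Khavkine \cite{Khavkine} made this reduction systematic. Their transformations have poles at zero frequency. In physical space, Johnson \cite{Johnson2} obtained a hierarchy of scalar wave equations with sources, and pointed out the losses caused by these sources.

Our purpose is to give a simpler proof of the main theorem of \cite{Hung}. An odd solution has three components $H_0,H_1,H_2$ and a gauge-invariant quantity $P$. In \cite{Hung}, the wave equation for $H_0$ is estimated with $P$ as a source, by an iteration which costs about $\log_2(1/\delta)$ derivatives. The pair $(H_1,H_2)$ is then estimated as a coupled hyperbolic system, using a Morawetz current glued at the photon sphere whose positivity is checked by computer algebra. We replace these steps by two observations.
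\begin{enumerate}
\item Both $P$ and $H_0-\frac13P$ solve Regge--Wheeler equations without source.
\item Given $H_0$ and $P$, the pair $(H_1,H_2)$ solves a first order elliptic system on each time slice. Its weighted energy is bounded by that of $H_0$, $P$ and their first angular derivatives \emph{on the same slice}.
\end{enumerate}
Thus the only hyperbolic estimate we need is for a scalar equation in $1+1$ dimensions, and we prove it in full. It requires no dyadic argument, and its positivity condition reduces to two explicit cubic polynomials. From the literature we use only the classical form of \eqref{LVEE} for odd tensors and standard properties of spherical harmonics.

The first observation is a time-domain form of Berndtson's formula for the time component of $h$. The second is the main point of this paper. It has a precursor in \cite[Section 5]{Hung}, where, for $\ell=1$ and bounded $r$, a lower order term is controlled by integrating outward from the horizon. For the scalar equation we follow Blue and Sterbenz \cite{BSt} and Dafermos and Rodnianski \cite{DR}: the error of the conformal multiplier of Morawetz \cite{Morawetz} is absorbed by a radial multiplier of the kind used in \cite{BSo,DHR}, and the red-shift of \cite{DR} is used at the horizon. We adapt the weights to the norms of \cite{Hung}. In particular, outside a light cone our conformal multiplier becomes a variant of the $r^2$-weighted multiplier of \cite{DR2}.

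\begin{theorem}[rough version]
Suppose that an odd solution of \eqref{HG} and \eqref{Lich} has finite weighted energy initially, together with a few derivatives. After a linearized Kerr solution is subtracted, it decays like $\tau^{-1}$ along the foliation $\Sigma_\tau$, both pointwise and in a weighted energy norm.
\end{theorem}

Section \ref{s:prelim} fixes the notation and ends with the precise statement. We estimate $H_0$ in Section \ref{s:H0}, and $H_1$ and $H_2$ in Section \ref{s:H12}. In Section \ref{s:l1} we subtract the Kerr solution and finish the proof. The appendices derive the mode equations and two divergence identities.

\section{Preliminary}\label{s:prelim}
\subsection{Schwarzschild spacetime}
By scaling we take the mass to be $M=1$. Set
\[
f=1-\frac2r,\qquad g=-f\,dt^2+f^{-1}dr^2+r^2\mathring\sigma,\qquad r_*=r+2\log(r-2)-3,
\]
where $\mathring\sigma$ is the metric of the unit sphere. Note that $r_*=0$ at $r=3$. The indices $A,B$ and the connection $\tilde\nabla$ refer to the $(t,r)$ plane, while $\alpha,\beta$ and $\mathring\nabla$ refer to the unit sphere. A prime always means $\partial_{r_*}=f\partial_r$ at fixed $t$. The coordinates $(t+r_*,r)$ extend to the future horizon $r=2$, and solutions are assumed to be smooth up to it. Let
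\[
L=\partial_t+\partial_{r_*},\qquad \Lb=\partial_t-\partial_{r_*},\qquad N=f^{-1}\Lb.
\]
The null vectors $L$ and $N$ are smooth for $r\ge2$, and $g(L,N)=-2$.

We use the foliation of \cite{Hung}. The hypersurface $\Sigma_0$ is smooth, spacelike and spherically symmetric, meets the future horizon transversely, and agrees with $\{t=0\}$ for $r\ge r_1$, where $2<r_1<3$. Its translate by time $\tau\geq 0$ is $\Sigma_\tau$. The coordinate vector fields of $(\tau,r)$ are denoted by $\partial_\tau=\partial_t$ and $\partial_\rho$. Since $\partial_\rho r=1$,
\begin{equation}\label{rho}
\partial_\rho=\mu L-\nu N,\qquad f\mu+\nu=1,
\end{equation}
for smooth functions $\mu(r),\nu(r)$. They are positive because $g(\partial_\rho,\partial_\rho)=4\mu\nu>0$, and $f\mu=\nu=\frac12$ for $r\ge r_1$. Hence $\mu\approx\nu\approx1$. Here and below, the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\Sigma_0$. From \eqref{rho} and $2\partial_\tau=L+fN$ we get
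\begin{equation}\label{LN}
L=2\nu\partial_\tau+f\partial_\rho,\qquad N=2\mu\partial_\tau-\partial_\rho.
\end{equation}

\subsection{Spherical tensors and energies}
Let $\Phi$ be a one form or a symmetric traceless two tensor tangent to the spheres, and let $\nabla$ be the induced connection. The energies of \cite{Hung}, which come from \cite{IK}, are
\[
E^p[\Phi](\tau)=\int_{\Sigma_\tau}r^p\Big(|\nabla_L\Phi|^2+|\nablas\Phi|^2+\frac{|\nabla_\rho\Phi|^2+|\Phi|^2}{r^2}\Big)dVol_{\Sigma_\tau}.
\]
The initial norm $\bar E[\Phi]^{\le n}$ is the sum of $E^2(0)$ over all Lie derivatives of $\Phi$ of order at most $n$ along $\partial_t$ and the rotations $\Omega_1,\Omega_2,\Omega_3$. Several arguments in a bracket indicate a sum.

For $\ell\ge1$ and $|m|\le\ell$, let $Y^{m\ell}$ be the real spherical harmonics and put
\[
\lambda=\ell(\ell+1),\quad \kappa=\lambda-2,\quad Z_\alpha=\mathring\epsilon_\alpha{}^{\beta}\mathring\nabla_\beta Y^{m\ell},\quad Z_{\alpha\beta}=\mathring\nabla_\alpha Z_\beta+\mathring\nabla_\beta Z_\alpha.
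\]
We normalize $\|Z_\alpha\|_{L^2(S^2)}=1$ and usually omit the labels $m,\ell$. The standard identities are
\[
\mathring\Delta Z_\alpha=(1-\lambda)Z_\alpha,\quad
\mathring\Delta Z_{\alpha\beta}=(4-\lambda)Z_{\alpha\beta},\quad
\mathring\nabla^\beta Z_{\alpha\beta}=-\kappa Z_\alpha,\quad
\|Z_{\alpha\beta}\|^2_{L^2(S^2)}=2\kappa.
\]
For a coefficient $\phi(\tau,r)$ in the mode $\ell$, define $S[\phi]\geq 0$ and $\E^p[\phi]$ by
\[
S[\phi]^2=r^2(L\phi)^2+(N\phi)^2+\lambda\phi^2,\qquad
\E^p[\phi](\tau)=\int_2^\infty r^{p-2}S[\phi]^2\,dr.
\]
All integrals in $r$ are taken at fixed $\tau$.

\begin{lemma}\label{l:norms}
Let $\Phi_\alpha=\sum\phi Z_\alpha$ and $\Psi_{\alpha\beta}=\sum_{\ell\ge2}\kappa^{-1}r\phi Z_{\alpha\beta}$. Then
\[
E^p[\Phi]\approx\sum\E^p[\phi],\qquad E^p[\Psi]\approx\sum_{\ell\geq 2}\lambda^{-1}\E^p[\phi],\qquad
\sum\lambda^n\E^2[\phi](0)\lesssim\bar E[\Phi]^{\le n}.
\]
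\end{lemma}
\begin{proof}
The sections $rZ_\alpha$ and $r^2Z_{\alpha\beta}$ are parallel in the $t$ and $r$ directions, and $dVol_{\Sigma_\tau}\approx r^2dr\,dVol_{S^2}$. By orthogonality,
\[
E^p[\Phi]\approx\sum\int_2^\infty r^{p-2}\Big((rL\phi-f\phi)^2+(\partial_\rho\phi-\phi/r)^2+\lambda\phi^2\Big)dr,
\]
and the bracket is comparable to $S[\phi]^2$ by \eqref{rho}. For $\Psi$ there is an extra factor $2/\kappa\approx\lambda^{-1}$, and $\lambda$ is replaced by $\lambda-3\approx\lambda$. For the last claim, note that the operators $\mathcal L_{\Omega_i}$ are skew for the energy on each sphere, and that $-\sum_i\mathcal L_{\Omega_i}^2Z_\alpha=\lambda Z_\alpha$.
\end{proof}

\subsection{The equations for odd solutions}
An odd tensor $h$ has $h_{AB}=0$, and its other components have expansions
\begin{equation}\label{modes}
\begin{gathered}
(H_0)_\alpha:=h_{t\alpha}=\sum aZ_\alpha,\qquad (H_1)_\alpha:=fh_{r\alpha}=\sum bZ_\alpha,\\
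(H_2)_{\alpha\beta}:=-h_{\alpha\beta}=\sum_{\ell\ge2}\frac{rc}{\kappa}Z_{\alpha\beta}.
\end{gathered}
\end{equation}
We set $c=0$ for $\ell=1$. With $\omega=a\,dt+f^{-1}b\,dr$, the gauge-invariant quantity $P$ of \cite{Hung} is given by
\begin{equation}\label{defP}
P_\alpha=\sum\psi Z_\alpha,\qquad \psi\,dt\wedge dr=r^3d(r^{-2}\omega).
\end{equation}
The functions $a,b,c,\psi$ are smooth for $r\ge2$. Since $a-b=\omega(\Lb)=f\omega(N)$,
\begin{equation}\label{horizon}
a=b\quad\text{at }r=2.
\end{equation}

\begin{lemma}\label{l:system}
Each mode of an odd solution of \eqref{HG} and \eqref{Lich} satisfies
\begin{equation}\label{system}
\begin{aligned}
\partial_tb&=r^2(r^{-2}a)'+f\psi/r, &\qquad \partial_ta&=r^{-2}(r^2b)'+fc/r,\\
\partial_tc&=-r^{-1}(r\psi)'-\kappa a/r, & \partial_t\psi&=-r(r^{-1}c)'-\kappa b/r.
\end{aligned}
\end{equation}
\end{lemma}
The first row consists of the definition of $\psi$ and the gauge condition, and the second row comes from \eqref{LVEE}. Details are in Appendix \ref{a:eq}. We can now state the result.

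\begin{theorem}[precise version]\label{main}
Let $h$ be an odd solution of \eqref{HG} and \eqref{Lich}, and let
\[
\hat h=h-\sum_{m=-1,0,1}d_mK_m,
\]
with the linearized Kerr solutions $K_m$ and the constants $d_m$ of Section \ref{s:l1}. Form $H_0,H_1,H_2,P$ from $\hat h$ and put $\I_n=\bar E[H_0,P]^{\le n}$. For all $p\in[0,2]$ and $\tau\ge0$,
\begin{equation}\label{main0}
E^p[H_0](\tau)\le C\,\I_2\,(1+\tau)^{p-2}.
\end{equation}
If $\bar E[H_1,H_2]^{\le0}$ is finite, then also
\begin{equation}\label{main12}
E^p[H_1,H_2](\tau)\le C\,\I_3\,(1+\tau)^{p-2}.
\end{equation}
The constant $C$ depends only on the mass and on $\Sigma_0$.
\end{theorem}

This contains the main theorem of \cite{Hung}. That theorem bounds the same two energies by $CI_0\tau^{p-2+\delta}$ and $CI_1\tau^{p-2+\delta}$ for $0<\delta<\frac18$ and $p\in[\delta,2-\delta]$, where
\begin{align*}
I_0&=\bar E[H_0]^{\le2+k}+\bar E[P]^{\le5+k},\qquad k=\lceil-\log_2\delta\rceil+1,\\
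I_1&=\bar E[H_1,H_2]^{\le2}+\bar E[Q]^{\le5}+\bar E[H_0]^{\le5+k}+\bar E[P]^{\le8+k},
\end{align*}
and $Q$ is a second gauge-invariant quantity. Indeed, $\I_2\le I_0$, $\I_3+\bar E[H_1,H_2]^{\le0}\le I_1$, and $(1+\tau)^{p-2}\le\tau^{p-2+\delta}$ in this range of $p$.

\begin{corollary}\label{cor}
If $\bar E[H_1,H_2]^{\le0}$ is finite, then on $\Sigma_\tau$ we have, for $p\in[0,2]$,
\[
r^p|H_0|^2\le C\,\I_4\,(1+\tau)^{p-2},\qquad r^p\big(|H_1|^2+|H_2|^2\big)\le C\,\I_5\,(1+\tau)^{p-2}.
\]
\end{corollary}

\section{Estimate for $H_0$}\label{s:H0}
In this section and the next we fix one mode satisfying \eqref{horizon} and \eqref{system}. If $\ell=1$ we assume that $\psi=0$. This will be arranged in Section \ref{s:l1}.

\subsection{Decoupling}
Differentiate the equations for $\psi$ and $a$ in \eqref{system} with respect to $t$, and substitute those for $b$ and $c$. Using $r'=f$ and $f'=2f/r^2$, we find
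\begin{align*}
\partial_t^2\psi&=r\big(r^{-2}(r\psi)'\big)'-\frac{\kappa f}{r^2}\psi
=\psi''-\frac{\lambda f}{r^2}\psi+\frac{6f}{r^3}\psi,\\
\partial_t^2a&=r^{-2}\big(r^4(r^{-2}a)'\big)'-\frac{\kappa f}{r^2}a+\frac{f'}{r}\psi
=a''-\frac{\lambda f}{r^2}a+\frac{2f}{r^3}\psi.
\end{align*}
The last terms cancel in $a-\psi/3$. Therefore $\psi$ and $a-\psi/3$ solve
\begin{equation}\label{RWeq}
L\Lb\phi+V\phi=0,\qquad V=f\Big(\frac\lambda{r^2}-\frac\sigma{r^3}\Big),
\end{equation}
with $\sigma=6$ and $\sigma=0$ respectively.

\begin{proposition}\label{p:scalar}
Suppose that $\sigma=0$ and $\lambda\ge2$, or that $\sigma=6$ and $\lambda\ge6$. Every solution of \eqref{RWeq} which is smooth for $\tau\geq 0$, $r\ge2$ satisfies
\[
\E^p[\phi](\tau)\lesssim\lambda^2(1+\tau)^{p-2}\E^2[\phi](0),\qquad 0\le p\le2.
\]
\end{proposition}

Applying this to $\psi$ and $a-\psi/3$ gives the estimate we want:
\begin{equation}\label{decay0}
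\E^p[a,\psi](\tau)\lesssim\lambda^2(1+\tau)^{p-2}\E^2[a,\psi](0),\qquad 0\le p\le2.
\end{equation}
The rest of the section proves the proposition. In both cases $0\le\sigma/\lambda\le1$, so $V\approx\lambda f/r^2$.

\subsection{Currents}
A current is a pair of functions $J=(X,Y)$. We put
\[
\Div J=\Lb X+LY,\qquad e[J]=2\mu X+2\nu f^{-1}Y.
\]
By \eqref{LN},
\begin{equation}\label{divform}
f^{-1}\Div J=\partial_\tau e[J]+\partial_\rho(Y-X).
\end{equation}

\begin{lemma}\label{l:div}
Let $X,Y\ge0$ be continuous for $r\ge2$ and locally Lipschitz for $r>2$, with $Y=0$ at $r=2$. Let $\theta(\tau)>0$ be smooth, and suppose that $\theta f^{-1}\Div J+(\partial_\tau\theta)e[J]\le G$ almost everywhere, where $G\ge0$. Then
\[
\theta(\tau_1)\int_2^\infty e[J](\tau_1)\,dr\le\theta(0)\int_2^\infty e[J](0)\,dr+\int_0^{\tau_1}\!\!\int_2^\infty G\,dr\,d\tau.
\]
\end{lemma}
\begin{proof}
Integrate \eqref{divform} for the current $\theta J$ over $\{0\le\tau\le\tau_1,\ r\ge2+\epsilon,\ t+r_*\le R\}$, with $R$ large. The null boundary contributes $-2\int\theta Y\,d\tau\le0$ to the right hand side. The boundary $r=2+\epsilon$ contributes $\int\theta(Y-X)\,d\tau\le\int\theta Y\,d\tau$, and the last integral tends to zero with $\epsilon$. Let $\epsilon\to0$ and $R\to\infty$.
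\end{proof}

To a multiplier $AL+B\Lb$ we associate the current
\[
J^{A,B}=\big(A(L\phi)^2+BV\phi^2,\ B(\Lb\phi)^2+AV\phi^2\big).
\]
By \eqref{RWeq} (see Appendix \ref{a:comp}),
\begin{equation}\label{AB}
\Div J^{A,B}=(\Lb A)(L\phi)^2+(LB)(\Lb\phi)^2+\big(L(AV)+\Lb(BV)\big)\phi^2.
\end{equation}
In particular, the energy current $J^{1,1}$ is divergence free.

\subsection{Morawetz vector field}
\begin{lemma}\label{l:mor}
There is a current $J_1=(X_1,Y_1)$, smooth for $r\geq 2$, such that
\[
X_1\approx(L\phi)^2+V\phi^2,\qquad Y_1\approx(\Lb\phi)^2+V\phi^2,\qquad \Div J_1\le-fr^{-6}\phi^2.
\]
\end{lemma}
\begin{proof}
Let $z=r-3$ and $\gamma=z/r$. Then
\begin{gather*}
\gamma'=\frac{3f}{r^2},\qquad \gamma''=-\frac{6fz}{r^4},\qquad \gamma'''=\frac{6f(3z^2-2z-3)}{r^6},\\
V'=\frac{f}{r^5}\big(-2\lambda rz+\sigma(3z+1)\big).
\end{gather*}
Define
\[
J_1=C_0J^{1,1}+J^{\gamma,-\gamma}+\Big(\gamma'\phi L\phi-\tfrac12\gamma''\phi^2,\ \gamma'\phi\Lb\phi+\tfrac12\gamma''\phi^2\Big).
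\]
Since $|\gamma|\le1$ and $(\gamma')^2+|\gamma''|\lesssim V$, the first two claims hold for a large absolute constant $C_0$. By Appendix \ref{a:comp},
\begin{equation}\label{morid}
\Div J_1=-4\gamma'(\phi')^2+(2\gamma V'+\gamma''')\phi^2.
\end{equation}
Hence $\Div J_1\le-fr^{-6}q\,\phi^2$, where
\[
q=4\lambda(z+3)z^2-2\sigma z(3z+1)-6(3z^2-2z-3).
\]
This is nondecreasing in $\lambda$. For $(\sigma,\lambda)=(0,2)$ and $(6,6)$ it equals
\[
8z^3+6z^2+12z+18\qquad\text{and}\qquad 24z^3+18z^2+18.
\]
Both are at least $18$ for $z\ge0$. For $-1\le z\le0$ we have $z^3\ge-z^2$, so they are at least $4$ and $12$.
\end{proof}

\subsection{Conformal vector field}
Let $t_0$ be the maximum of $|t+r_*|$ on $\Sigma_0\cap\{r\le3\}$, and set
\[
s=\max\{t+t_0+\lambda,\ r_*\},\qquad v=s+r_*,\qquad u=s-r_*\ge0,\qquad w=1+\min\{u,v\}.
\]
Thus $u$ and $v$ are the usual null coordinates with two changes. Taking the maximum makes $u$ vanish outside a light cone, which is needed because $\E^2$ does not control $r\Lb\phi$. The shift of time by $\lambda$ will make Gronwall's inequality uniform in $\ell$.

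For $r\le3$ we have $|t+r_*-\tau|\le t_0$ and $r_*\le0$, so $s=t+t_0+\lambda$. For $r\ge3$ we have $t=\tau$. It follows that
\begin{equation}\label{v}
v\approx\tau+\lambda+r
\end{equation}
everywhere. In particular $s>0$ and $w\ge1$.

\begin{lemma}\label{l:conf}
The current $J_2=(X_2,Y_2):=J^{v^2,u^2}$ satisfies $\Div J_2\le C_1\lambda w\,fr^{-6}\phi^2$ for an absolute constant $C_1\ge1$.
\end{lemma}
\begin{proof}
Where $u>0$ we have $\Lb v=Lu=0$ and $Lv=\Lb u=2$, so \eqref{AB} gives
\[
\Div J_2=4s(2V+r_*V')\phi^2.
\]
In the interior of $\{u=0\}$ we have $v=2s=2r_*$, and \eqref{AB} gives the same expression minus $8r_*(L\phi)^2\geq 0$. Next,
\[
\frac{V'}V=\frac2{r^2}+f\Big(\frac1{r-\sigma/\lambda}-\frac3r\Big).
\]
So $2+r_*V'/V$ tends to $-\infty$ as $r\to2$, and equals $-4r^{-1}\log r+O(r^{-1})$ as $r\to\infty$, uniformly in $\sigma/\lambda\in[0,1]$. Hence $2V+r_*V'\le0$ outside a fixed compact subinterval of $(2,\infty)$. On that interval, $|2V+r_*V'|\lesssim\lambda fr^{-6}$ and $s=w-1+|r_*|\lesssim w$.
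\end{proof}

\subsection{Combination}
Let $J=J_2+C_1\lambda wJ_1$. Its density is
\begin{equation}\label{density}
e[J]\approx(v^2+\lambda w)\Big((L\phi)^2+\frac{\lambda\phi^2}{r^2}\Big)+f(u^2+\lambda w)\Big((N\phi)^2+\frac{\lambda\phi^2}{r^2}\Big).
\end{equation}

\begin{lemma}\label{l:bound}
For all $\tau\ge0$ we have $\int_2^\infty e[J](\tau)\,dr\lesssim\lambda^2\E^2[\phi](0)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{l:mor} and \ref{l:conf}, only the derivatives of $w$ remain:
\[
\Div J\le C_1\lambda\,(X_1\Lb w+Y_1Lw).
\]
For $r<3$ we have $u\ge v$ and $w=1+v$, so the bracket equals $2Y_1\lesssim v^{-2}Y_2$. For $r>3$ we have $f\approx1$ and $w=1+u$, so the bracket is at most $2X_1\lesssim v^{-2}(X_2+Y_2)$. By \eqref{v}, in both regions
\[
f^{-1}\Div J\le\frac{C_2\lambda}{(\tau+\lambda)^2}\,e[J],
\]
with $C_2$ independent of $\lambda$. Since $fr_*^2\to0$ at the horizon, $J$ is continuous there and its second component vanishes. We may therefore apply Lemma \ref{l:div} with $G=0$ and $\theta=\exp\big(C_2\lambda/(\tau+\lambda)\big)\in[1,e^{C_2}]$. This gives $\int e[J](\tau)\,dr\lesssim\int e[J](0)\,dr$.

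On $\Sigma_0$ we have $u\le\lambda+t_0$ for $r\ge3$, and $u=v+2|r_*|\lesssim\lambda+|r_*|$ for $r\le3$. Thus $f(u^2+\lambda w)\lesssim\lambda^2$. Also $v^2+\lambda w\lesssim\lambda^2r^2$ by \eqref{v}. Hence \eqref{density} gives $e[J]\lesssim\lambda^2S[\phi]^2$ on $\Sigma_0$.
\end{proof}

\subsection{Red-shift vector field and decay estimate}
\begin{proof}[Proof of Proposition \ref{p:scalar}]
By \eqref{v}, $r^p\lesssim(1+\tau)^{p-2}v^2$. For $r\ge3$ we have $\tau\le u+r_*$, so $1+\tau\lesssim r(1+u)$, and therefore $r^{p-2}\lesssim(1+\tau)^{p-2}(1+u^2)$. In view of \eqref{density}, Lemma \ref{l:bound} gives the required bound for every term of $\E^p[\phi](\tau)$ except $\int_2^3(N\phi)^2dr$. It also gives
\begin{equation}\label{local}
\int_2^4\lambda\phi^2dr\lesssim\lambda^2(1+\tau)^{-2}\E^2[\phi](0).
\end{equation}

For the remaining term, let $\chi=\max\{4-r,0\}$ and $J_3=J^{0,\chi/f}$. This current vanishes for $r\ge4$. For $r<4$, the definition and \eqref{AB} give
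\begin{align*}
e[J_3]&=2\chi\big(\nu(N\phi)^2+\mu f^{-1}V\phi^2\big),\\
f^{-1}\Div J_3&=-\Big(f+\frac{2\chi}{r^2}\Big)(N\phi)^2-\partial_r\big(\chi f^{-1}V\big)\phi^2.
\end{align*}
As $\nu\le1$, we get $f^{-1}\Div J_3+\frac1{16}e[J_3]\le C\lambda\phi^2$ there. Lemma \ref{l:div} with $\theta=e^{\tau/16}$, together with \eqref{local}, yields
\[
\int_2^3(N\phi)^2(\tau_1)\,dr\lesssim\lambda^2\E^2[\phi](0)\Big(e^{-\tau_1/16}+\int_0^{\tau_1}\frac{e^{(\tau-\tau_1)/16}}{(1+\tau)^2}\,d\tau\Big)\lesssim\frac{\lambda^2\E^2[\phi](0)}{(1+\tau_1)^2}.\qedhere
\]
\end{proof}

\section{Estimate for $H_1$ and $H_2$}\label{s:H12}
We now bound $b$ and $c$ by $a$ and $\psi$ at a fixed time.

\begin{proposition}\label{p:slice}
Suppose that $\E^2[a,b,c,\psi](0)$ is finite. Then for $p\in[0,2]$ and $\tau\ge0$,
\[
\E^p[b](\tau)+\lambda^{-2}\E^p[c](\tau)\lesssim\E^p[a,\psi](\tau).
\]
\end{proposition}

\subsection{The equations on a slice}
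Write $S=S[a]+S[\psi]$. Adding and subtracting the equations in each row of \eqref{system} gives
\begin{align*}
rL(b-a)&=-f(2a+2b+c-\psi), & rN(a+b)&=2(b-a)+c+\psi,\\
rL(c+\psi)&=f(c-\psi)-\kappa(a+b), & rN(c-\psi)&=-(c+\psi)+\kappa f^{-1}(b-a).
\end{align*}
The quantity $S$ controls $rLa$ and $rL\psi$, but not $rNa$ or $rN\psi$. The second column therefore suggests $a+b$ and $c-\psi$ as unknowns. We correct the first so that it vanishes on the horizon, and set
\[
\xi=a+b-\frac{4a}r=b-a+2fa,\qquad y=c-\psi,\qquad \eta=2\xi+y.
\]
By \eqref{horizon}, $\xi=0$ at $r=2$. The terms $a$, $\psi$, $rL(fa)$, $rN(a/r)$ and $rL\psi$ are $O(S)$, and $\kappa a=O(\sqrt\lambda S)$. So the four equations become
\begin{equation}\label{null}
\begin{aligned}
rL\xi&=-f\eta+O(S), & rN\xi&=\eta+O(S),\\
rLy&=fy-\kappa\xi+O(\sqrt\lambda S),\qquad & rNy&=-y+\kappa f^{-1}\xi+O(\sqrt\lambda S).
\end{aligned}
\end{equation}
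We combine the two columns by \eqref{rho}. The second row gives $r\partial_\rho y=y-\kappa f^{-1}\xi+O(\sqrt\lambda S)$. Together with the first row, this yields
\begin{equation}\label{ode}
r\partial_\rho\xi=-\eta+O(S),\qquad
r\partial_\rho\eta=-\eta-\Big(2+\frac\kappa f\Big)\xi+O(\sqrt\lambda S).
\end{equation}

\subsection{Integration by parts}
\begin{proof}[Proof of Proposition \ref{p:slice}]
We first check that there is no boundary term at infinity. By \eqref{decay0} with $p=2$, $S$ is bounded in $L^2(dr)$ uniformly in $\tau$. By \eqref{system}, $|\partial_\tau b|+|\partial_\tau c|\lesssim\sqrt\lambda S$. Since $b$ and $c$ lie in $L^2(dr)$ initially, they do so on every $\Sigma_\tau$. Hence $\xi\eta$ is integrable on $\Sigma_\tau$, and $r\xi\eta\to0$ along some sequence $r_j\to\infty$.

From \eqref{ode},
\[
-r^{2-p}\partial_\rho\big(r^{p-1}\xi\eta\big)=\eta^2+(2-p)\xi\eta+\Big(2+\frac\kappa f\Big)\xi^2+O(S)\big(|\eta|+\sqrt\lambda|\xi|\big).
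\]
Here $2+\kappa/f\ge\lambda\ge2$, and $|(2-p)\xi\eta|\le2|\xi\eta|\le2^{-1/2}(\eta^2+\lambda\xi^2)$. So the right hand side is at least $\frac14(\eta^2+\lambda\xi^2)-CS^2$. Multiply by $r^{p-2}$, integrate over $[2,r_j]$, and let $j\to\infty$. Both boundary terms vanish. With $U=|\eta|+\sqrt\lambda|\xi|+S$, we obtain
\begin{equation}\label{U}
\int_2^\infty r^{p-2}U^2dr\lesssim\E^p[a,\psi](\tau).
\end{equation}

The derivatives are read off from \eqref{null}. Since $b=\xi-(1-4/r)a$, $c=y+\psi$ and $rf=r-2$,
\[
S[b]\lesssim S[\xi]+S\lesssim U,\qquad
S[c]\le S[y]+S\lesssim\sqrt\lambda\,U+\frac{\lambda|\xi|}{r-2}.
\]
For $r\ge3$ we have $|\xi|/(r-2)\le U$. On $[2,3]$, Hardy's inequality and \eqref{ode} give
\[
\int_2^3\frac{\xi^2}{(r-2)^2}\,dr\le4\int_2^3(\partial_\rho\xi)^2dr\lesssim\int_2^3U^2dr.
\]
The proposition now follows from \eqref{U}.
\end{proof}

\section{The mode $\ell=1$ and the proof of the main theorem}\label{s:l1}
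For $\ell=1$ we have $\kappa=c=0$, so the second row of \eqref{system} says that $r\psi$ is constant. Up to normalization, the linearized Kerr solution $K_m$ of \cite{Hung} is the odd tensor in the mode $(m,1)$ with
\[
a=\frac1r,\qquad b=\frac2{r^2},\qquad\text{and hence}\qquad\psi=\frac3r.
\]
These functions satisfy \eqref{horizon} and \eqref{system}, and $\omega=r^{-1}d(t+r_*-r)$ is smooth at the horizon. Given $h$, let $d_m$ be the constant $r\psi^{m1}/3$. These are the only numbers for which $\hat h$ has $\psi=0$ in the modes with $\ell=1$. In particular $\hat h$ is the same tensor as in \cite{Hung}.

\begin{proof}[Proof of Theorem \ref{main}]
Sections \ref{s:H0} and \ref{s:H12} apply to every mode of $\hat h$. Summing \eqref{decay0} over the modes and using Lemma \ref{l:norms} gives \eqref{main0}. For \eqref{main12} we may assume that $\I_3$ is finite. Then Lemma \ref{l:norms}, Proposition \ref{p:slice} and \eqref{decay0} give
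\begin{align*}
E^p[H_1,H_2](\tau)&\approx\sum\big(\E^p[b]+\lambda^{-1}\E^p[c]\big)(\tau)\lesssim\sum\lambda\,\E^p[a,\psi](\tau)\\
&\lesssim(1+\tau)^{p-2}\sum\lambda^3\E^2[a,\psi](0)\lesssim(1+\tau)^{p-2}\,\I_3.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Sobolev inequality on $[r,r+1]$ gives $r^{p-2}\phi^2\lesssim\E^p[\phi]$. With the notation of Lemma \ref{l:norms}, the embedding $H^2(S^2)\subset L^\infty(S^2)$ then gives $r^p|\Phi|^2\lesssim\sum\lambda^2\E^p[\phi]$ and $r^p|\Psi|^2\lesssim\sum\lambda\,\E^p[\phi]$. Repeat the summation above with the extra factor $\lambda^2$.
\end{proof}

\appendix
\section{Derivation of equations}\label{a:eq}
We quote the odd part of \eqref{LVEE} in the form of Gerlach and Sengupta \cite{GS}, as written in \cite[equations (3)--(6)]{ST}. Suppose that $h_{A\alpha}=\omega_AZ_\alpha$ and $h_{\alpha\beta}=kZ_{\alpha\beta}$, with $\ell\ge1$, and let $F=r^4d(r^{-2}\omega)$. Then the $A\alpha$ components of \eqref{LVEE} are
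\begin{equation}\label{GSeq}
\tilde\nabla^BF_{AB}+\kappa\big(\omega_A-r^2\partial_A(r^{-2}k)\big)=0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:system}]
By \eqref{defP}, $\psi=rf^{-1}\partial_tb-r^3\partial_r(r^{-2}a)$. This is the equation for $\partial_tb$.

An odd tensor is traceless, so \eqref{HG} gives
\[
0=r^2\nabla^ih_{i\alpha}=\tilde\nabla^A(r^2h_{A\alpha})+\mathring\nabla^\beta h_{\alpha\beta}
=\big(-r^2f^{-1}\partial_ta+\partial_r(r^2b)+rc\big)Z_\alpha.
\]
This is the equation for $\partial_ta$.

Finally, $F=r\psi\,dt\wedge dr$ and $\kappa k=-rc$ by \eqref{defP} and \eqref{modes}. The $t$ component of \eqref{GSeq}, and $f$ times its $r$ component, read
\[
(r\psi)'+\kappa a+r\partial_tc=0,\qquad r\partial_t\psi+\kappa b+r^2(r^{-1}c)'=0.
\]
These are the remaining two equations.
\end{proof}

\section{Computation}\label{a:comp}
The vector fields $L$ and $\Lb$ commute, so \eqref{RWeq} gives
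\[
\Lb\big(A(L\phi)^2\big)+L\big(AV\phi^2\big)=(\Lb A)(L\phi)^2+L(AV)\phi^2.
\]
Adding the same identity with $L,\Lb$ exchanged and $B$ in place of $A$ proves \eqref{AB}. For a function $\gamma(r)$, \eqref{AB} and \eqref{RWeq} give
\begin{gather*}
\Div J^{\gamma,-\gamma}=-\gamma'(L\phi)^2-\gamma'(\Lb\phi)^2+2(\gamma V)'\phi^2,\\
\Lb\big(\gamma'\phi L\phi-\tfrac12\gamma''\phi^2\big)+L\big(\gamma'\phi\Lb\phi+\tfrac12\gamma''\phi^2\big)
=2\gamma'L\phi\,\Lb\phi+(\gamma'''-2\gamma'V)\phi^2.
\end{gather*}
Since $L\phi-\Lb\phi=2\phi'$, the sum of these is \eqref{morid}.

\end{document}
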